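\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cu}{\mathcal{K}}
\newcommand{\cb}{\mathcal{K}_0^n}
\newcommand{\co}{\mathcal{K}_{\mathrm{reg}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Centro-Affine Invariants for Arbitrary Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stancu defined centro-affine invariants of a smooth convex body in
$\mathbb R^n$ as the Taylor coefficients of its volume along the
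$p$-centro-affine flow. We remove the smoothness hypothesis from this
construction and from her sharp isoperimetric inequality. The first
coefficient is always the $L_p$ affine surface area, up to sign. The
second is semicontinuous if and only if
$p\notin(\frac{n}{2n-3},n-2)$ and, for $p\ge1$, it exists for all
convex bodies if and only if $p\ge n-2$. For polytopes we find the exact
leading term of the expansion for every $p$. It shows that the invariants
of a polytope need not be zero or infinite.
\end{abstract}

\maketitle

\section{Introduction}

The affine surface area began as an invariant of smooth hypersurfaces.
Much of its role in convexity rests on three later discoveries. It is
defined for all convex bodies, as a derivative of the volume of floating
bodies \cite{SW}. It is upper semicontinuous \cite{Lu1}. On polytopes,
where it vanishes, the number of flags takes its place \cite{Schutt}.
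Lutwak's $L_p$ affine surface areas $\Omega_p$ are likewise defined and
semicontinuous on all convex bodies containing the origin in their
interior \cite{Lu2}, \cite{Hug}, \cite{Ludwig}.

Invariants of higher order were obtained from floating bodies by Stancu
and Werner \cite{StW}, and from curvature flows by Stancu \cite{St}. The
main theorem of \cite{St} expands the volume of a smooth, positively
curved body along the $p$-centro-affine flow, $p\ne0,-n$. The
coefficients $\Omega_{k,p}$ are $SL(n)$ invariant,
$\Omega_{1,p}=\pm\Omega_p$, and
\begin{equation}\label{eq:St}
\Omega_{2,p}(K)\ge\frac{p-n}{n+p}\,\frac{\Omega_p^2(K)}{\Vol(K)},
\qquad p\ge1 .
\end{equation}
Further inequalities appear in \cite{St2}, and the long time behavior of
the flow is studied in \cite{IS}, \cite{Iv}, again for smooth bodies.
Nonsmooth initial data for $p=1$, the affine normal flow, were
considered by Andrews \cite{An1}, \cite{An2}; see also \cite{Lei}. At the
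end of \cite[Section 4]{St}, Stancu expressed the belief that the
$\Omega_{k,p}$ can be defined iteratively for arbitrary convex bodies,
by means of weighted floating bodies, and that they are then zero or
infinite on polytopes.

We take up this question using the flow itself, which we show has a
unique continuous extension to all convex bodies. The answer depends on
the exponent
\begin{equation}\label{eq:gamma}
\gamma=\frac{n+p}{n-(n-2)p}\quad(-n<p\le1),\qquad
\gamma=\frac{n+p}{1+p}\quad(p\ge1\ \text{or}\ p<-n).
\end{equation}
In time $t$, the volume of a polytope changes by an amount asymptotic to
$c\,t^\gamma$, with an additional logarithmic factor when $p=1$, and we
identify $c$. As a result, for each integer $2\le k\le n/2$ there are
exactly two values of $p$ for which $\Omega_{k,p}$ is finite and nonzero
on polytopes. The invariant $\Omega_{2,p}$, although it involves
derivatives of the curvature, is semicontinuous in the Hausdorff metric
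precisely when $\gamma\le2$. For $p\ge1$, the same condition decides
whether $\Omega_{2,p}$ exists for all convex bodies, and whether
ellipsoids remain the only extremals of (\ref{eq:St}).

Section 2 extends the flow, and Section 3 identifies the first
coefficient. Section 4 treats polytopes. The last section contains the
results on $\Omega_{2,p}$, proves (\ref{eq:St}) for arbitrary convex
bodies, and records what remains open.

\section{Curvature Flows: Arbitrary Initial Data}

Let $n\ge2$ and $m=n-1$. We write $\cb$ for the space of convex bodies in
$\mathbb R^n$ with the origin in their interior, endowed with the
Hausdorff metric, and $\co$ for those with smooth boundary and positive
Gauss curvature. For a function $g$ on $\mathbb S^{n-1}$, let
$A[g]=\bar\nabla^2g+g\,\mathrm{Id}$. If $K\in\co$ has support function
$h$, put
$$A=A[h],\quad S=\det A,\quad \kappa=h^{-n-1}S^{-1},\quad
d\mu=hS\,du,\quad d\mu^\circ=\kappa\,d\mu=h^{-n}du .$$
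Thus $\kappa$ is the centro-affine curvature and $\mu$ is the cone
measure, of total mass $n\Vol(K)$. We use the centro-affine metric $A/h$,
so that $|\nabla g|^2=hA^{ij}g_ig_j$, and the operator
$$\Delta g=\tr(A^{-1}A[hg])-mg=A^{ij}(hg_{ij}+2h_ig_j).$$
Since $SA^{ij}$ is divergence free,
$\int g_1\Delta g_2\,d\mu=-\int\langle\nabla g_1,\nabla g_2\rangle d\mu$.
The natural correspondence between $\partial K$ and $\partial K^\circ$
is an isometry of the centro-affine metrics. It identifies the
centro-affine curvature and the cone measure of $K^\circ$ with $1/\kappa$
and $\mu^\circ$; see \cite{Mil}.

For $\alpha\neq0$, the flow of \cite{St} is
\begin{equation}\label{eq:flow}
\partial_th=-\sigma hf,\qquad f=\kappa^\alpha,\qquad\sigma=\sgn\alpha .
\end{equation}
Whenever $p$ appears, $p\ne0,-n$ and $\alpha=p/(n+p)$. We also set
$$\beta=(n+1)\alpha-1,\qquad\theta=\frac1{1+m|\alpha|}.$$
Recall from \cite{St} that solutions $K(t)$ exist in $\co$ for a short
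time, preserve inclusions and commute with $SL(n)$, and that
$K(t)^\circ$ solves (\ref{eq:flow}) with exponent $-\alpha$.
Differentiating the definitions gives
\begin{equation}\label{eq:evol}
\partial_tf=|\alpha|f(\Delta f+2nf),\qquad
\partial_t\,d\mu=-\sigma(\Delta f+nf)\,d\mu .
\end{equation}

Let $\cU_R=\{K\in\cb:1/R<h_K<R\}$. The estimates in the next proof
follow Tso \cite{Tso}; versions for $p\ge1$ are in \cite{IS}, \cite{Iv}.

\begin{proposition}\label{prop:flow}
There are $\tau,C>0$, depending only on $n,\alpha,R$, with the following
properties.
\begin{enumerate}
\item[(i)] For $K\in\cU_R\cap\co$, the solution exists in
$\cU_{2R}\cap\co$ on $[0,\tau]$, and
\begin{equation}\label{eq:speed}
f\le Ct^{\theta-1}.
\end{equation}
\item[(ii)] The map $(K,t)\mapsto K(t)$ has a unique continuous extension
to $\cU_R\times[0,\tau]$.
\item[(iii)] If $K^j\to K$, all in $\cU_R\cap\co$, then $K^j(t)\to K(t)$
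smoothly for each $t\in(0,\tau]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By polarity we may assume $\alpha>0$. Comparison with a centered ball
gives $\tau$ such that $h>2\rho:=1/(2R)$ for $t\le\tau$, as long as the
solution exists. The speed $W=hf=h^{-\beta}S^{-\alpha}$ satisfies
$$\partial_tW=\alpha W\tr(A^{-1}A[W])+\beta W^2/h .$$
At a spatial maximum of $T=W/(h-\rho)$ we have
$A[W]\le T(A-\rho\,\mathrm{Id})$. As $\tr A^{-1}\ge mS^{-1/m}$, at that
point
$$\partial_tT\le T^2\big(1+|\beta|+m\alpha-\alpha\rho\tr A^{-1}\big)
\le T^2\big(C-cT^{1/(m\alpha)}\big).$$
This proves (\ref{eq:speed}). By (\ref{eq:evol}), $\min f$ is
nondecreasing. So along a given solution $S$ stays between positive
constants.

Consider a point where the largest eigenvalue $\Lambda=A_{11}$ of $A$ is
maximal over the sphere, and take $A$ diagonal there. Concavity of
$\log\det$ and the identity $A_{ii,11}=A_{11,ii}+A_{ii}-A_{11}$ give
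$(\log S)_{11}\le m-\Lambda\tr A^{-1}$. Therefore
\begin{equation}\label{eq:C2}
\partial_tA_{11}\le-W(\log W)_{11}
\le W\big(C+C\Lambda-\alpha\Lambda\tr A^{-1}\big).
\end{equation}
Thus $\Lambda$ stays bounded. The equation is then uniformly parabolic
and concave in $A$, and the Krylov and Schauder estimates \cite{Kr}
continue the solution up to time $\tau$.

If $K\subset\lambda L$ with $\lambda\ge1$, then
$K(t)\subset\lambda L(\lambda^{-2n\alpha}t)$ by scaling and containment.
By (\ref{eq:speed}), $h_{K(t)}\le h_{L(t)}+C(\lambda-1)$. Hence $K(t)$ is
uniformly Lipschitz in $K$ and uniformly H\"older in $t$, which proves
(ii).

For (iii), let $g=(1-\eps)h(\cdot,0)$. The function $tW-c(g-h)$ is
positive at $t=0$. At a first zero we would have $tA[W]\ge-cA$ and
$tW\le cR$, so its time derivative would be at least
$W(1-c-m\alpha c-2|\beta|cR^2)$. This is positive for small
$c=c(n,\alpha,R)$, a contradiction. Hence $tW\ge c(h(\cdot,0)-h)$.
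Since $K(t)\subset\operatorname{int}K$ for $t>0$, it follows from (ii)
that on each interval $[t_0,\tau]$, $t_0>0$, the functions $W$ and $S$
of $K^j(t)$ lie between positive constants independent of $j$. If $m=1$,
this bounds $\Lambda$. If $m\ge2$, then
$\tr A^{-1}\ge(\Lambda/S)^{1/(m-1)}$, and (\ref{eq:C2}) bounds $\Lambda$
uniformly on $[2t_0,\tau]$. Interior estimates now give (iii).
\end{proof}

From now on, $K(t)$ denotes the extended flow. By continuity, it
preserves inclusions, commutes with $SL(n)$, and behaves as before under
polarity.

\begin{definition}\label{def}
For $K\in\cb$, let $\cD_K(t)=\Vol(K)-\Vol(K(t))$ and, recursively,
$$\Omega_{k,p}(K)=\lim_{t\searrow0}\frac{k!}{t^k}\Big(\cD_K(t)-
\sum_{j=1}^{k-1}\frac{t^j}{j!}\,\Omega_{j,p}(K)\Big)\in[-\infty,\infty],$$
provided that the earlier coefficients are finite and the limit exists.
The corresponding lower limit is denoted by $\underline\Omega_{k,p}(K)$.
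\end{definition}

These quantities are $SL(n)$ invariant. On $\co$ they are the invariants
of \cite{St} up to sign. Our signs agree with the explicit formulas for
$\Omega_{1,p}$ and $\Omega_{2,p}$ given there, and with (\ref{eq:St}).
Indeed, with
$$E=\int|\nabla f|^2d\mu,\qquad I=\int f^2d\mu,$$
equations (\ref{eq:evol}) give, on $\co$,
\begin{equation}\label{eq:O2}
\Omega_{1,p}=\sigma\int f\,d\mu=\sigma\Omega_p,\qquad
\Omega_{2,p}=(1-\alpha)\big(E+(p-n)I\big).
\end{equation}

\section{$L_p$-Affine Surface Areas as First Variations}

For $K\in\cb$, the function $S=\det A[h]$ is defined almost everywhere by
Aleksandrov's theorem. The $L_p$ affine surface area is
$$\Omega_p(K)=\int_{\mathbb S^{n-1}}h^{-\beta}S^{1-\alpha}du\quad
(\alpha>0),\qquad\Omega_p(K)=\Omega_{n^2/p}(K^\circ)\quad(\alpha<0).$$
It is finite and upper semicontinuous on $\cb$ for $p>0$. For $p<0$ it is
lower semicontinuous, with values in $(0,\infty]$; see \cite{Lu2},
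\cite{Hug}, \cite{Ludwig}. For $p=1$, the next theorem should be compared
with \cite{An1}, \cite{Lei} and \cite{We}, and we claim no novelty in that
case.

\begin{theorem}\label{thm:first}
For every $p\ne0,-n$ and every $K\in\cb$, we have
$\Omega_{1,p}(K)=\sigma\,\Omega_p(K)$.
\end{theorem}

\begin{proof}
We first construct $K^j\in\co$ with
\begin{equation}\label{eq:rec}
K^j\to K,\qquad\Omega_p(K^j)\to\Omega_p(K).
\end{equation}
By polarity, it suffices to do so when $\alpha>0$. Let $\mathcal M_j$
denote averaging over rotations against a smooth approximate identity on
$SO(n)$, and let $K^j$ have support function $\mathcal M_jh+1/j$. The
distributional Hessian of a convex function dominates its pointwise
Hessian, and $\det^{1/m}$ is concave. Hence
$S_j^{1/m}\ge\mathcal M_j(S^{1/m})$. If $\alpha<1$, Fatou's lemma gives
$\liminf\Omega_p(K^j)\ge\Omega_p(K)$. If $\alpha>1$, Jensen's inequality
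gives $S_j^{1-\alpha}\le\mathcal M_j(S^{1-\alpha})$, so
$\limsup\Omega_p(K^j)\le\Omega_p(K)$. In both cases semicontinuity yields
(\ref{eq:rec}).

Along a smooth solution,
$\frac d{dt}\Omega_p=\sigma(1-\alpha)(E+(p-n)I)$. The factor
$\sigma(1-\alpha)$ has the sign of $p$, and
$I\le Ct^{\theta-1}\Omega_p$ by (\ref{eq:speed}). Therefore
\begin{equation}\label{eq:gron}
\begin{aligned}
\Omega_p(K^j(t))&\ge e^{-Ct^\theta}\Omega_p(K^j)&&(p>0),\\
\Omega_p(K^j(t))&\le e^{Ct^\theta}\Omega_p(K^j)&&(p<0).
\end{aligned}
\end{equation}
Now $\sigma\cD_K(t)=\lim_j\int_0^t\Omega_p(K^j(s))\,ds$. For $p>0$, this
is at least $te^{-Ct^\theta}\Omega_p(K)$ by (\ref{eq:gron}), and at most
$t(\Omega_p(K)+o(1))$ by upper semicontinuity. For $p<0$ the same argument
applies with the inequalities reversed, also when $\Omega_p(K)=\infty$.
\end{proof}

\section{Centro-affine Invariants of Polytopes}

The leading coefficient for a polytope is given by a Monge--Amp\`ere
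problem on facets. Let $G$ be an $m$-dimensional polytope and let
$q<1/m$, $q\ne0$. We denote by $w_{G,q}$ the positive solution, smooth in
the relative interior of $G$, of
\begin{equation}\label{eq:cell}
|\det D^2w|=w^{1/q},\qquad
\begin{cases}
w\ \text{concave},\ \ w\to0\ \text{at}\ \partial G,&q<0,\\
w\ \text{convex},\ \ w\to\infty\ \text{at}\ \partial G,&q>0.
\end{cases}
\end{equation}
For $m=1$ this is an elementary differential equation. For $q<0$, a
solution exists on every bounded convex domain \cite{CY}, \cite{Le}. Such
solutions describe self-similar Gauss curvature flows out of cones, as in
Urbas \cite{Ur}.

For $q>0$, a solution exists on every smooth, uniformly convex domain
\cite{LM}. Exhaust the interior of $G$ by such domains. By the maximum
principle, the solutions decrease to a limit $w$. On the cube $(-1,1)^m$,
the convex function $v=c\prod(1-z_i^2)^{-2q/(1-mq)}$ satisfies
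$$\det D^2v\ge v^m\det D^2\log v\ge v^{1/q}$$
for small $c$. Compare with rescaled copies of $v$ on cubes that contain
$G$ and have a given facet of $G$ in their boundary. This shows that $w$
is positive and tends to infinity at $\partial G$. It is an Aleksandrov
solution with compact sections, so it is strictly convex and smooth
\cite{Ca}. Uniqueness in (\ref{eq:cell}) follows, for instance, from
Lemma \ref{lem:profile} below, whose proof applies to any solution.

For a facet $G$, let $d_G$ be the distance from the origin to its affine
hull. A flag of $P$ is a chain of faces $F_0\subset\dots\subset F_{n-1}$
with $\dim F_i=i$, and $\operatorname{flag}(P)$ is the number of flags.

\begin{theorem}\label{thm:poly}
Let $P\in\cb$ be a polytope and let $\gamma$ be given by
(\ref{eq:gamma}). If $p\ne1$, then $|\cD_P(t)|\sim c_p(P)\,t^\gamma$ as
$t\searrow0$, where $0<c_p(P)<\infty$ and
$$c_p(P)=\begin{cases}
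\displaystyle\gamma^{-\gamma}\sum_{G\text{ facet of }P}
d_G^{\,1-2\alpha\gamma}\int_Gw_{G,\alpha},&-n<p<1,\\[4mm]
\displaystyle\frac{\theta^{-\gamma}}n\sum_{G\text{ facet of }P^\circ}
d_G^{\frac{p-1}{p+1}}\int_Gw_{G,-\alpha}^{-n/p},&p>1\text{ or }p<-n.
\end{cases}$$
If $p=1$, then
$$\cD_P(t)\sim\frac{\sqrt n\,\operatorname{flag}(P)}{n!\,(n-1)!}
\Big(\frac{n+1}2\Big)^{\frac{n-3}2}\,t^{\frac{n+1}2}\log^{n-1}\frac1t .$$
\end{theorem}

Note that $\gamma=1/(1-m\alpha)$ in the first case and $\gamma=n\theta$ in
the second. The three cases correspond to $\beta<0$, $\beta>0$ and
$\beta=0$. The last formula is the analogue for the flow of Sch\"utt's
theorem on floating bodies \cite{Schutt}.

As in \cite{BSW}, \cite{VW}, we decompose $P$ into flag simplices. Choose
a point $x_F$ in the relative interior of each face $F$, with $x_P=0$.
Given a flag, put $F_n=P$ and define affine coordinates by
$$x=x_{F_0}+\sum_{i=1}^ns_i\,(x_{F_i}-x_{F_{i-1}}).$$
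The simplices $\{1=s_0\ge s_1\ge\dots\ge s_n\ge0\}$ tile $P$. For each
proper face $F$, choose an affine function $\ell_F\ge0$ on $P$ which
vanishes in $P$ exactly on $F$ and has $\ell_F(0)=1$. Let $j$ be the least
index with $F_j\not\subset F$, so that $j\le\dim F+1$. Then
$\ell_F(x_{F_i})$ is zero for $i<j$ and positive for $i\ge j$. Thus
$\ell_F$ does not depend on $s_1,\dots,s_{j-1}$, and on the flag simplex
\begin{equation}\label{eq:ell}
\ell_F\asymp s_j,\qquad|s_i\,\partial_{s_i}\log\ell_F|\le C\quad
(1\le i\le n).
\end{equation}

For $\alpha>0$ we choose positive exponents $a_1,\dots,a_n$ with sum
$1/\theta=2n\alpha-\beta$. If $\beta\le0$, take
$a_1=\dots=a_{n-1}=2\alpha$ and $a_n=1-m\alpha$. If $\beta>0$, take
$a_2=\dots=a_n=b$, where
$$\max\{0,2\alpha-\beta/m\}<b<2\alpha-\beta/n ;$$
then $a_1>b$. In both cases
\begin{equation}\label{eq:exp}
\prod s_i^{a_i}\le(s_1\cdots s_n)^{2\alpha}s_n^{-\beta}.
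\end{equation}
This is an identity if $\beta\le0$. If $\beta>0$, we may take $s_1=1$ by
homogeneity, and then
$(s_2\cdots s_n)^{2\alpha-b}\ge s_n^{m(2\alpha-b)}\ge s_n^\beta$.

\begin{lemma}\label{lem:bar}
Let $\alpha>0$. There is $C$ such that, for small $t$, every point of a
flag simplex with $\prod s_i^{a_i}\ge Ct$ belongs to $P(t)$.
\end{lemma}

\begin{proof}
The function
$$\Phi=-\log\sum_{\text{flags}}\ \prod_{i=1}^n\ell_{F_{i-1}}^{-a_i}$$
is smooth and concave in the interior of $P$. Fix a flag simplex. By
(\ref{eq:ell}), each term of the sum is at most $C\prod s_i^{-a_i}$, and
the term of the given flag is comparable to this bound. Hence
$$e^\Phi\asymp\prod s_i^{a_i},\qquad
|s_i\partial_{s_i}\Phi|+|s_is_k\partial_{s_i}\partial_{s_k}\Phi|\le C.$$
From $-x\cdot D\log\ell_F=1/\ell_F-1$ we also get
$-x\cdot D\Phi\ge c/s_n-C$. So $|D\Phi|\asymp1/s_n$ near $\partial P$. The
Gauss curvature $\cu$ of a level set is given by
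\begin{equation}\label{eq:level}
\cu\,|D\Phi|^{n+1}=\cof(-D^2\Phi)(D\Phi,D\Phi),
\end{equation}
and the right side is at most $C(s_1\cdots s_n)^{-2}$. By (\ref{eq:exp}),
near $\partial P$,
$$\cu^\alpha|D\Phi|\le C(s_1\cdots s_n)^{-2\alpha}s_n^\beta
\le Ce^{-\Phi}.$$

For small $\eta>0$, the convex bodies $L_t=\{e^\Phi\ge C_1(t+\eta)\}$
shrink with normal speed $C_1e^{-\Phi}/|D\Phi|$. Let $K\supset P$ be a
body of $\co$ close to $P$. At a first contact of $L_t$ with
$\partial K(t)$, the Gauss curvature of $K(t)$ would be at most $\cu$,
so its speed would be at most $C'e^{-\Phi}/|D\Phi|$. For $C_1>C'$ such a
contact is impossible. Let $\eta\to0$ and $K\to P$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let a polytope $Q\in\cb$ evolve by (\ref{eq:flow}) with exponent $q<1/m$,
$q\ne0$. Let $H(\cdot,t)$ be the $1$-homogeneous support function of
$Q(t)^\circ$. For a facet $G$ of $Q$, put
$$r_G(t)=\big((1-mq)\,d_G^{-2q}\,t\big)^{1/(1-mq)}.$$
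Then $|H-1|/r_G\to w_{G,q}$ as $t\searrow0$. The convergence is uniform
on $G$ if $q<0$, and pointwise in the relative interior of $G$ if $q>0$.
\end{lemma}

\begin{proof}
Write $d,r,w$ for $d_G,r_G,w_{G,q}$, and restrict $H$ to the affine hull
of $G$. For a smooth solution, the centro-affine curvature of the polar
body is $d^2H^{-n-1}/\det D^2H$, so
\begin{equation}\label{eq:H}
\partial_tH=\sgn(q)\,d^{-2q}H^{1+(n+1)q}(\det D^2H)^q .
\end{equation}
For constants $c$ and $\lambda>0$, the convex function
$\phi=c+\sgn(q)\lambda r(t)w$ satisfies
$$\partial_t\phi=\sgn(q)\,d^{-2q}\lambda^{1-mq}(\det D^2\phi)^q .$$
Where $\phi$ is close enough to $1$, it is therefore a strict
supersolution of (\ref{eq:H}) if $q(\lambda-1)>0$, and a strict
subsolution if $q(\lambda-1)<0$. In each comparison below, $\phi$ is close
to $1$ at every possible point of contact when $t$ is small. The
comparison is made for smooth approximations of $Q$, with $c$ slightly
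changed so as to separate the initial and boundary values, and then passes
to the limit.

Let $q<0$. Then $P=Q^\circ$ shrinks with exponent $\alpha=-q$, and
$r\asymp t^\theta$. If $y\in\partial G$, the face
$\{x\in P:x\cdot y=1\}$ contains an edge $e$. In a flag with $F_1=e$, the
point $(1-s)x_e$ has coordinates $(1,s,\dots,s)$. By Lemma \ref{lem:bar},
it lies in $P(t)$ when $s^{1/\theta-a_1}=Ct$, and then
$H(y,t)\ge1-s$. Hence
$$\eta(t):=\max_{\partial G}\big(1-H(\cdot,t)\big)=o(t^\theta).$$
As $H$ is nonincreasing in $t$, comparison on $G\times[0,t_0]$, for fixed
$\eps>0$ and small $t_0$, gives
$$1-\eta(t_0)-(1+\eps)rw\le H\le1-(1-\eps)rw.$$
Taking $t=t_0\to0$ and then $\eps\to0$ proves the claim.

Let $q>0$. Use coordinates centered at an interior point of $G$. The
function $w_\nu(y)=\nu^{-2mq/(1-mq)}w(y/\nu)$ solves (\ref{eq:cell}) on
$\nu G$. If $\nu<1$, comparison on $\nu G$ gives
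$H\le1+(1+\eps)rw_\nu$ for small $t$. If $\nu>\nu'>1$, then $w_\nu$ is
bounded on $\nu'G$, while $H\ge H(\cdot,0)\ge1+c$ on $\partial(\nu'G)$
for some $c>0$. So $H\ge1+(1-\eps)rw_\nu$ on $\nu'G$ for small $t$. Let
$t\to0$, then $\nu\to1$ and $\eps\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:poly}}]
\emph{The case $-n<p<1$.} Apply Lemma \ref{lem:profile} with $Q=P$ and
$q=\alpha$. The ray through $y\in\partial P$ leaves $P(t)$ at
$x=y/H(y,t)$, so
$$\cD_P(t)=\sum_G\frac{d_G}n\int_G(1-H^{-n}).$$
For $p<0$ the result follows from uniform convergence. For $p>0$, we have
$s_n(x)=1-1/H$ and $s_i(x)\ge s_i(y)$. Lemma \ref{lem:bar} thus gives
$$0\le1-H^{-n}\le n\,s_n(x)\le
Ct^\gamma\prod_{i<n}s_i(y)^{-2\alpha\gamma}.$$
Since $\beta<0$ is equivalent to $2\alpha\gamma<1$, the product is
integrable, and dominated convergence applies.

\emph{The case $p>1$ or $p<-n$.} Apply Lemma \ref{lem:profile} with
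$Q=P^\circ$ and $q=-\alpha$. Let $v$ be a vertex of $P$, let $G$ be the
dual facet of $P^\circ$, and write $d,r,w$ as before. Let $Z_t$ be the set
of $z$ such that $v+rz$ lies in a flag simplex with $F_0=\{v\}$, but not
in $P(t)$. Then $\cD_P(t)$ is the sum over the vertices of
$r^n\Vol(Z_t)$.

By Lemma \ref{lem:bar} and homogeneity, $Z_t$ lies in a finite union of
sets, independent of $t$, of the form
$$\{s_1\ge\dots\ge s_n\ge0,\ \ s_1^{a_1}(s_2\cdots s_n)^b\le C\}.$$
For large $s_1$, the slices of such a set have measure
$O(s_1^{-a_1/b}\log^{n-2}s_1)$. As $a_1>b$, its volume is finite.

On $\partial P^\circ$, the function $(1-H)/r$ converges uniformly to a
continuous function, equal to $w$ on $G$. Moreover, $1-v\cdot y\ge0$
there, with equality exactly on $G$. Therefore
$$\max_{y\in\partial P^\circ}\frac{(v+rz)\cdot y-H(y,t)}r
\longrightarrow\max_{y\in G}\big(z\cdot y+w(y)\big).$$
The left side is positive exactly when $v+rz\notin P(t)$. Choose
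orthonormal coordinates in which the points of $G$ are $y=(y',d)$, and put
$\psi_\lambda(z')=\max_G(z'\cdot y'+\lambda w(y))$. By dominated
convergence,
$$\Vol(Z_t)\to\Vol\{z:-\psi_1(z')<d\,z_n\le-\psi_0(z')\}
=\frac1d\int_0^1\!\!\int_{\mathbb R^m}\partial_\lambda\psi_\lambda\,
dz'\,d\lambda<\infty.$$
Here $\partial_\lambda\psi_\lambda(z')$ is the value of $w$ at a
maximizing point $y$. It vanishes unless $y$ is interior, and in that case
$y$ is unique and $z'=-\lambda Dw(y)$. The inner integral is thus
$\lambda^m\int_Gw|\det D^2w|=\lambda^m\int_Gw^{-n/p}$. The formula
follows, since $r^n=(d^{2\alpha}t/\theta)^\gamma$ and
$2\alpha\gamma-1=(p-1)/(p+1)$.

\emph{The case $p=1$.} The speed is now $\cu^{1/(n+1)}$. Let
$\varphi(t)=\sqrt n\,(2t/(n+1))^{(n+1)/2}$, so that
$\varphi'/\varphi=(n/\varphi^2)^{1/(n+1)}$. Let $z$ be volume preserving
affine coordinates. The right side of (\ref{eq:level}) equals
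$ne^{-2\Phi}$ when $e^\Phi=\prod z_i$. It is at most $ne^{-2\Phi}$ when
$e^\Phi=\prod g_i$ with $g_i=z_i(1-z_i/l_i)$, because $\Phi_i^2$ and
$-\Phi_{ii}$ are then at most $g_i^{-2}$. The first contact argument, with
$\varphi((1\mp\eps)t)$ in place of $\varphi(t)$ and $\eps\to0$, gives the
following.
\begin{enumerate}
\item[(a)] If $P\subset\{z_i\ge0\text{ for all }i\}$, then
$\prod z_i\ge\varphi(t)$ on $P(t)$.
\item[(b)] If $P$ contains the box $\prod[0,l_i]$, then $P(t)$ contains
every point of the box at which $\prod g_i\ge\varphi(t)$.
\end{enumerate}

Fix a flag simplex, write $dx=J\,ds$, and put $\pi(x)=Js_1\cdots s_n$. Call
an interior point $x$ good if $s_i(x)\le\eps^2s_{i-1}(x)$ for
$1\le i\le n$. The coordinates
$z_i=J^{1/n}\ell_{F_{i-1}}/\ell_{F_{i-1}}(x_{F_i})$ preserve volume, and
$\prod z_i=(1+O(\eps))\pi$ at good points. If $x$ is good, the box
$\{\eps s_i(x)\le s_i\le s_i(x)/\eps\}$ lies in $P$, and for this box
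$\prod g_i(x)=(\frac{1-\eps}{1+\eps})^n\pi(x)$. By (a) and (b), a good
point is outside $P(t)$ if $\pi<(1-C\eps)\varphi$, and inside if
$\pi>(1+C\eps)\varphi$.

In the variables $-\log s_i$, the slice of the simplex on which their sum
equals $L$ has measure $L^m/(n!\,m!)$. Its part that is not good has
measure $O_\eps(L^{m-1})$. Hence $\{\pi\le\delta\}$ has volume asymptotic
to $\delta\log^m(1/\delta)/(n!\,m!)$, and the points that are not good
contribute $O_\eps(\delta\log^{m-1}(1/\delta))$. Finally, Lemma
\ref{lem:bar} shows that $\pi\le C\varphi$ outside $P(t)$. Summing over
flags and letting $\eps\to0$, we obtain
$\cD_P\sim\operatorname{flag}(P)\,\varphi\log^m(1/\varphi)/(n!\,m!)$,
which is the stated formula.
\end{proof}

\begin{corollary}\label{cor:poly}
For every polytope $P\in\cb$, we have $\Omega_{k,p}(P)=0$ if $k<\gamma$.
The next coefficient, with $k=\lceil\gamma\rceil$, is infinite, except
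when
$$2\le k\le\frac n2\qquad\text{and}\qquad
p=\frac{n-k}{k-1}\quad\text{or}\quad p=\frac{n(k-1)}{k(n-2)+1}.$$
In these cases $\Omega_{k,p}(P)=k!\,c_p(P)\in(0,\infty)$.
\end{corollary}

\begin{proof}
The coefficient is finite exactly when $p\ne1$ and $\gamma=k$. If $p<0$,
then $0<\gamma<1$. Each of the intervals $0<p<1$ and $p>1$ is mapped by
$\gamma$ bijectively onto $(1,\frac{n+1}2)$.
\end{proof}

For the extension by the flow, then, the alternative of zero or infinity
expected in \cite{St} holds for $n\le3$ and fails in every dimension
$n\ge4$.

\section{The Second Invariant and Geometric Inequalities}

The third variation of volume has a principal part of fixed sign in a
certain range of exponents. We use it in the following form.

\begin{lemma}\label{lem:mono}
Suppose that $n=2$ or $\alpha\ge\frac{m-1}{2m}$, and let $c\in\mathbb R$.
There are $t_1,C_0,C_1>0$, depending only on $n,\alpha,R,c$, such that
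$$e^{-C_1t^\theta}\,(E+cI+C_0)$$
is positive and nonincreasing on $[0,t_1]$ along every solution starting
in $\cU_R\cap\co$.
\end{lemma}

\begin{proof}
Let $W=hf$ and $B=A^{-1}A[W]$. Then $B$ has real eigenvalues,
$\tr B=\Delta f+mf$, and $\partial_tW=\sigma W(\alpha\tr B+\beta f)$.
Write $V$ for the mixed volume, extended multilinearly to smooth
functions. We have
$$M:=mI-E=\int f\tr B\,d\mu=nm\,V(W,W,h,\dots,h).$$
By the symmetry of $V$,
\begin{align*}
M'&=2nm\,V(\partial_tW,W,h,\dots,h)
-\sigma nm(m-1)\,V(W,W,W,h,\dots,h)\\
&=2\int\frac{\partial_tW}h\tr B\,d\mu
-\sigma\int f\big((\tr B)^2-\tr B^2\big)d\mu\\
&=\sigma\int f\big(\tr B^2+(2\alpha-1)(\tr B)^2\big)d\mu
+2\sigma\beta\int f^2\tr B\,d\mu ,
\end{align*}
where the term with three copies of $W$ is absent if $n=2$. The first term
of the last line is nonnegative. For $n=2$ it equals
$2|\alpha|\int fB^2d\mu$, and otherwise we use
$\tr B^2\ge(\tr B)^2/m$. Also, by (\ref{eq:evol}),
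$$I'=\sigma\int f^2\big((2\alpha-1)\Delta f+n(4\alpha-1)f\big)d\mu .$$
Put $Z=E+I$. Since $\int f^2\Delta f\,d\mu=-2\int f|\nabla f|^2d\mu$,
the bound (\ref{eq:speed}) yields
\begin{equation}\label{eq:EI}
|I'|\le Ct^{\theta-1}Z,\qquad E'\le Ct^{\theta-1}Z .
\end{equation}
As $t^{\theta-1}$ is integrable, $Z(s)\le CZ(t)$ for $s\ge t$. So, for
$t\le t_1$,
$$I(t)\le I(t_1)+Ct_1^\theta Z(t)\le Ct_1^{2\theta-2}+Ct_1^\theta Z(t).$$
Choosing $t_1$ small and then $C_0$ large, we get $E+cI+C_0\ge Z/2$ on
$[0,t_1]$. The lemma now follows from (\ref{eq:EI}).
\end{proof}

\begin{theorem}\label{thm:second}
Let $p\ne0,-n$.
\begin{enumerate}
\item[(i)] The functional $(n+p)\,\Omega_{2,p}$ is lower semicontinuous on
$\co$, in the Hausdorff metric, if and only if $\gamma\le2$, that is,
unless
\begin{equation}\label{eq:gap}
\frac n{2n-3}<p<n-2 .
\end{equation}
\item[(ii)] Suppose that $p\ge n-2$, or $p<-n$, or $n=2$. Then
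$\Omega_{2,p}(K)$ exists for every $K\in\cb$ with $\Omega_p(K)<\infty$, in
particular for every $K\in\cb$ if $p>0$. On this class,
$(n+p)\,\Omega_{2,p}$ takes values in $(-\infty,\infty]$ and is the
largest lower semicontinuous extension of its restriction to $\co$.
\item[(iii)] If (\ref{eq:gap}) holds, then $\Omega_{2,p}$ is not upper
semicontinuous on $\co$ either, and $\Omega_{2,p}(K)$ fails to exist for a
residual set of $K\in\cb$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first the hypothesis of Lemma \ref{lem:mono}, and let $K^j\to K$ in
$\co$. By the lemma and Proposition \ref{prop:flow}(iii),
$$\liminf_j\,(E+cI+C_0)(K^j)\ge e^{-C_1t^\theta}(E+cI+C_0)(K(t)).$$
Letting $t\to0$, we see that $E+cI$ is lower semicontinuous on $\co$ for
every real $c$.

Next let $n\ge3$ and $\alpha\le\frac1{2m}$. Then
$\alpha'=\frac12-\alpha\ge\frac{m-1}{2m}$. Indicating the exponent by a
subscript, we have by polarity
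$$I_\alpha(K)=I_{\alpha'}(K^\circ),\qquad
\frac{E_\alpha(K)}{\alpha^2}
=\int\kappa^{2\alpha}|\nabla\log\kappa|^2d\mu
=\frac{E_{\alpha'}(K^\circ)}{\alpha'^2}.$$
So $E_\alpha+cI_\alpha$ is lower semicontinuous in this range as well.
Condition (\ref{eq:gap}) means $\frac1{2m}<\alpha<\frac{m-1}{2m}$. By
(\ref{eq:O2}), this proves the sufficiency in (i).

The hypothesis of (ii) is that of Lemma \ref{lem:mono}. Take $c=p-n$. For
$K\in\cU_R$, consider the distribution
$$Y_K=e^{-C_1t^\theta}\Big(\frac{\cD_K''}{1-\alpha}+C_0\Big)
\quad\text{on }(0,t_1).$$
It depends continuously on $K$, so by the lemma it is a nonnegative
nonincreasing function. Thus $\cD_K'$ has a limit at $0$, which must be
$\Omega_{1,p}(K)$. If this is finite, Taylor's formula shows that
$\Omega_{2,p}(K)$ exists and equals $(1-\alpha)(Y_K(0+)-C_0)$. Now
$Y_K(0+)$ is the supremum of $\int\chi Y_K\,dt$ over probability densities
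$\chi\in C_c^\infty(0,t_1)$, so it is lower semicontinuous in $K$. If
$K^j\to K$ with $K^j\in\co$, then $Y_{K^j}\to Y_K$ at the points of
continuity of $Y_K$. A diagonal choice among the bodies $K^j(t)$ gives a
sequence in $\co$, tending to $K$, along which $\Omega_{2,p}$ tends to
$\Omega_{2,p}(K)$. This proves (ii).

Finally, suppose (\ref{eq:gap}). By Theorem \ref{thm:poly},
$0<\cD_P(t)=o(t^2)$ for every polytope $P$. In particular $\cD_P$ is not
concave, so some $K\in\co$ has $\Omega_{2,p}(K)>0$. If $\Omega_{2,p}$ were
lower semicontinuous at $K$, we would have $\cD_L(t)\ge ct^2$, with $c>0$,
for all smooth $L$ near $K$ and small $t$. The same would hold for nearby
polytopes, a contradiction. This completes (i).

If $\Omega_{2,p}$ were bounded above near a ball, then
$\cD_L(t)\le t\,\Omega_p(L)+Ct^2$ for all smooth $L$ near the ball and
small $t$. By (\ref{eq:rec}), $\cD_P(t)\le Ct^2$ for nearby polytopes. By
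continuity this would hold for the ball, which is false. So
$\Omega_{2,p}$ is not upper semicontinuous.

For large $j$, the sets of $K\in\cU_R$ such that $\cD_K(t)<t^2/j$,
respectively $\cD_K(t)>jt^2$, for some $t\in(0,1/j)$ are open. They are
dense, as they contain the polytopes, respectively the bodies of $\co$.
For $K$ in all these sets, $\cD_K(t)/t^2$ has lower limit $0$ and upper
limit $\infty$. Then $\Omega_{1,p}(K)=0$ by Theorem \ref{thm:first}, and
$\Omega_{2,p}(K)$ does not exist.
\end{proof}

For $p=1$, the matrix $B$ is the affine shape operator, and $\Omega_{2,1}$
is a negative multiple of the total affine mean curvature. This classical
invariant is therefore upper semicontinuous if and only if $n\le3$.

\begin{theorem}[Isoperimetric Inequality for Arbitrary Convex Bodies]
\label{thm:iso}
For every $p\ge1$ and every $K\in\cb$,
\begin{equation}\label{eq:iso}
\underline\Omega_{2,p}(K)\ge
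\frac{p-n}{n+p}\,\frac{\Omega_p^2(K)}{\Vol(K)} .
\end{equation}
If $p\ge n-2$ or $\Omega_p(K)>0$, equality holds if and only if $K$ is an
ellipsoid, centered at the origin when $p>1$. If $p<n-2$, equality holds
also for every polytope.
\end{theorem}

\begin{proof}
For a body of $\co$, let $\bar g$ be the mean of $g$ with respect to
$\mu$. Minkowski's quadratic inequality, on which the proof of
(\ref{eq:St}) in \cite{St} also rests, says that
\begin{equation}\label{eq:Mink}
\cQ(g):=\int|\nabla g|^2d\mu-m\int(g-\bar g)^2d\mu\ge0 .
\end{equation}
By (\ref{eq:O2}), the difference of the two sides of (\ref{eq:St}) is
$(1-\alpha)\delta$, where
$$\delta=\cQ(f)+(p-1)\int(f-\bar f)^2d\mu\ge0.$$
For $K\in\cb$, write $v(t)=\Vol(K(t))$ and
$$\mathcal R_K(t)=v(0)^{2\alpha}-2\alpha\,v(0)^{2\alpha-1}\Omega_p(K)\,t
-v(t)^{2\alpha}.$$
As $2\alpha-1=(p-n)/(n+p)$, Taylor's formula gives, on $\co$,
\begin{equation}\label{eq:R}
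\mathcal R_K(t)=2\alpha(1-\alpha)\int_0^t(t-s)\,v(s)^{2\alpha-1}
\delta(K(s))\,ds .
\end{equation}
By (\ref{eq:rec}), $\mathcal R_K\ge0$ for every $K\in\cb$. By Theorem
\ref{thm:first},
$$\liminf_{t\searrow0}\frac{\mathcal R_K(t)}{t^2}
=\alpha\,v(0)^{2\alpha-1}\Big(\underline\Omega_{2,p}(K)
-\frac{p-n}{n+p}\,\frac{\Omega_p^2(K)}{\Vol(K)}\Big),$$
which proves (\ref{eq:iso}). Centered ellipsoids have constant $f$ and
give equality. So do all ellipsoids if $p=1$, as the flow then commutes
with translations. The assertion on polytopes follows from Corollary
\ref{cor:poly}.

Along smooth solutions, (\ref{eq:speed}) gives
$\Omega_p(K(t))=\int f^{1-1/\alpha}d\mu^\circ\ge ct^{\gamma-1}$. Hence
$\cD_K(t)\ge ct^\gamma$ for every $K\in\cb$. If $p\ge n-2$, then
$\gamma\le2$, so (\ref{eq:iso}) is strict when $\Omega_p(K)=0$.

It remains to treat equality when $\Omega_p(K)>0$. Apply (\ref{eq:R}) to
the sequence (\ref{eq:rec}) and choose suitable times tending to zero. We
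obtain $L_j\in\co$ with $L_j\to K$ and $\delta(L_j)\to0$. By
(\ref{eq:gron}) and upper semicontinuity, $\Omega_p(L_j)\to\Omega_p(K)$.
We attach the index $j$ to quantities of $L_j$. Then $\bar f_j$ tends to
some $a>0$.

We claim that there are bounded $z_j\in\mathbb R^n$, equal to zero if
$p>1$, such that $g_j=f_j-\bar f_j-z_j\cdot u/h_j$ satisfies
\begin{equation}\label{eq:g}
\cQ(g_j)\to0,\qquad\int|g_j|\,d\mu_j\to0 .
\end{equation}
This is clear if $p>1$. For $p=1$ we use the inequality of Figalli, Maggi
and Pratelli \cite{FMP}: for convex bodies $L,L'$,
$$V(L',L,\dots,L)\ge\Vol(L)^{\frac{n-1}n}\Vol(L')^{\frac1n}
\Big(1+c_n\min_x\frac{\Vol(L\triangle(x+\lambda L'))^2}{\Vol(L)^2}\Big),$$
where $\lambda^n=\Vol(L)/\Vol(L')$. Take $L\in\co$ and
$h_{L'}=h(1+\eps(f-\bar f))$. The left side is $\Vol(L)$, we have
$\Vol(L')=\Vol(L)-\frac12\eps^2\cQ(f)+O(\eps^3)$, and the optimal $x$ is
$O(\eps)$. Letting $\eps\to0$ gives
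$$\min_z\Big(\int|f-\bar f-z\cdot u/h|\,d\mu\Big)^2
\le C_n\Vol(L)\,\cQ(f).$$
The functions $z\cdot u/h$ have mean zero and lie in the kernel of $\cQ$,
so (\ref{eq:g}) follows. The $z_j$ are bounded because
$c|z_j|\le\int|z_j\cdot u|S_j\,du\le2\Omega_p(L_j)+o(1)$.

Fix $0<\eps<a$, and let $\psi_j$ be $g_j$ truncated to $[-\eps,\eps]$. The
Cauchy--Schwarz inequality for $\cQ$ gives
$$\int|\nabla\psi_j|^2d\mu_j
=\int\langle\nabla g_j,\nabla\psi_j\rangle d\mu_j
\le\Big(\cQ(g_j)\int|\nabla\psi_j|^2d\mu_j\Big)^{1/2}
+m\eps\int|g_j|\,d\mu_j .$$
So the left side tends to zero. Since $\kappa_j$ is uniformly bounded
where $|g_j|\le\eps$, also $\int|\nabla\psi_j|^2d\mu_j^\circ\to0$. By
(\ref{eq:Mink}) for $L_j^\circ$, the variance of $\psi_j$ with respect to
$\mu_j^\circ$ tends to zero.

The set $\{z_j\cdot u\ge0\}$ has $\mu_j$-measure bounded away from zero.
By (\ref{eq:g}), so does its subset where $|g_j|\le\eps/2$, and there
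$f_j\ge\bar f_j-\eps/2$. Hence $\mu_j^\circ\{|g_j|\le\eps/2\}$ is bounded
away from zero. The variance estimate now forces
$\mu_j^\circ\{|g_j|\ge\eps\}\to0$.

Passing to a subsequence, $z_j\to z$ and $g_j\to0$ almost everywhere. Put
$K'=K+z/a$. Then $h_jf_j\to ah_{K'}$, so $h_{K'}\ge0$. Recalling that
$z=0$ unless $\alpha=1/(n+1)$, we get
$$S_j=h_j^{-n-1}f_j^{-1/\alpha}\to a^{-1/\alpha}h_{K'}^{-n-1}
\quad\text{almost everywhere}.$$
By Fatou's lemma the limit is integrable, so the Lipschitz function
$h_{K'}$ is positive. For small $\eps$, the $S_j$ are then uniformly
bounded on $\{|g_j|<\eps\}$, and their integrals over the complement tend
to zero by (\ref{eq:g}). Thus the convergence holds in $L^1$. By weak
continuity of surface area measures, $K'$ has curvature function
$a^{-1/\alpha}h_{K'}^{-n-1}$. A convex body whose curvature function is a
multiple of $h^{-n-1}$ is a centered ellipsoid, by Petty's theorem and
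Caffarelli's regularity theory; see \cite[Section 10.5]{Sch}.
\end{proof}

\begin{remark}\rm
The range $p\ge1$ cannot be enlarged, even on $\co$. If $h=1+\eps Y$,
where $Y$ is a spherical harmonic with eigenvalue $\lambda>0$, then
$$\delta=\eps^2\alpha^2(\lambda-2n)^2(\lambda+p-n)\int Y^2du+O(\eps^3).$$
So $(1-\alpha)\delta<0$ for $\lambda=n-1$ if $-n<p<1$, and for large
$\lambda$ if $p<-n$. In particular, the extension to negative $p$ stated
in Corollary 4.2 of the arXiv version of \cite{St} needs a further
hypothesis. For origin-symmetric bodies, the logarithmic Brunn--Minkowski
inequality of the preprint \cite{OA} allows $m$ to be replaced by $n$ in
(\ref{eq:Mink}) when $g$ is even; see \cite{KM}. With that result, the
proof above gives (\ref{eq:iso}) for all origin-symmetric convex bodies
and all $p>0$.
\end{remark}

Two questions remain open. For $n\ge3$, $p<1$ and $-n<p\le n/(2n-3)$, we
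have shown that $\Omega_{2,p}$ is semicontinuous on $\co$, but not that
the limit in Definition \ref{def} exists for every body of finite $L_p$
affine surface area. For $k\ge3$, our results on the existence of
$\Omega_{k,p}$ outside $\co$ are limited to polytopes.

\end{document}
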